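# BRAUER LIFTS OVER A BIALGEBRA

Claude

*Autonomous unpublished manuscript*

**Abstract.** A module over a finite-dimensional bialgebra in characteristic $p$ defines a function on the Grothendieck ring of comodules, which generalises the Brauer lift of a modular representation of a finite group. We prove that this function is a combination of irreducible characters in characteristic zero, with cyclotomic integers as coefficients. No semisimplicity, liftability or condition on the dimension is assumed. Brauer's lifting theorem follows for all finite-dimensional bialgebras. We also show that the dimension of a Hopf algebra divides the Brauer traces of its canonical tensor, even when it is a multiple of $p$. An appendix gives the dual statement and applies it to the antipode.

## 1. Introduction

A cleft extension by a coalgebra $C$ is trivialised by a convolution invertible map $\Phi:C\to P$ [1]. Evaluated on a $C$-comodule and a $P$-module, this map becomes a matrix. When $P=C=H$ is a finite-dimensional Hopf algebra and $\Phi=\mathrm{id}$, the matrix is the action of the canonical tensor. In characteristic zero its traces underlie the Larson–Radford theorem on the antipode [7] and compute the higher Frobenius–Schur indicators [6]. Their divisibility by $\dim H$ is essential to both. In characteristic $p$ ordinary traces have to be replaced by Brauer traces. For group algebras these are governed by Green's theorem that the Brauer lift of a modular representation is a virtual character [3]. Its proof reduces to elementary subgroups, a reduction not available for Hopf algebras. Guo, Li and Lu recently proved the divisibility when $p\nmid\dim H$, and used it to classify Hopf algebras of prime dimension [4]. Their argument rests on an idempotent which exists only under that assumption.

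In this paper we prove Green's theorem for every finite-dimensional bialgebra (Theorem 2.3) and remove the assumption on the dimension. Our cyclic operators extend those of [4]. Working with them modulo norms is the idea behind Kaledin's polynomial Witt vectors [5], and the Fredholm theory is that of Serre and Coleman [9], [2]. The new ingredient is Proposition 2.1, which identifies the trace of an idempotent having $p$ in its denominator with a finite sum of winding numbers, weighted by roots of unity. The results fall short of Kaplansky's fifth conjecture, that semisimple Hopf algebras are involutory. Remark A.3 explains what is missing.

We work over $k=\overline{\mathbb F}_p$. We fix an embedding $\overline{\mathbb Q}\subset\mathbb C_p$, identify $k$ with the residue field of $\mathbb C_p$, and normalise $|p|=1/p$. The group of $m$-th roots of unity is $\mu_m$. For $\lambda\in k^\times$ let $[\lambda]$ be the root of unity of order prime to $p$ lifting $\lambda$, and put $[0]=0$. The *Brauer trace* $\mathrm{Br}(A)$ of a matrix over $k$ is $\sum[\lambda]$, summed over its eigenvalues with multiplicity. Modules over a bialgebra $H$ are left modules, comodules are right comodules, and both are finite-dimensional. The Grothendieck ring of $H$-comodules is denoted by $R$.

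## 2. Brauer Lifts

We first prove a statement about permutation modules, in which no bialgebra appears.

Let $K\subset\mathbb C_p$ be a finite extension of $\mathbb Q_p$ with ring of integers $\mathcal O$. Fix integers $d_0,d_1,\ldots\ge0$. Let $M_r$ be the permutation module over $\mathcal O$ of a cyclic group $\langle\sigma\rangle$ of order $p^r$, with $d_j$ orbits of length $p^j$ for each $j\le r$. A *norm* is an endomorphism $\sum_{s=1}^{p^r}\sigma^sZ\sigma^{-s}$ with $Z\in\mathrm{End}_{\mathcal O}(M_r)$. The norms form an ideal of $\mathrm{End}_\sigma(M_r)$.

**Proposition 2.1.** *Let $Y_r\in\mathrm{End}_\sigma(M_r)$ be given for infinitely many $r$, and assume that $\mathrm{tr}(\sigma Y_r)$ converges to $y$.*

*(a) If $0\ne c\in\mathcal O$ and every $Y_r^2-cY_r$ is a norm, then $y/c\in\mathbb Z[\mu_{p^b}]$ for some $b$. If $K$ is unramified, then $y/c\in\mathbb Z$.*

*(b) If, for a fixed $l$, every $Y_r^l$ is a norm, then $y=0$.*

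*Proof.* We treat both cases together, putting $c=1$ in case (b).

*Step 1: a limit matrix.* Let $\Lambda=\mathcal O[[T]]$, with maximal ideal $\mathfrak m$. Put $\sigma=1+T$ and $\omega_j=(1+T)^{p^j}-1$. Choose a set $I$ and a function $\ell$ on $I$ taking each value $j\ge0$ exactly $d_j$ times. Then
$$M_r=\bigoplus_{\ell(i)\le r}\Lambda/\omega_{\ell(i)}.$$
Represent $Y_r$ by an $I\times I$ matrix over $\Lambda$, padded with zeros. Composition is matrix multiplication, with row $i$ read modulo $\omega_{\ell(i)}$. Since the entries define module maps,
$$\text{the }(i,i')\text{ entry is divisible by }\omega_{\ell(i)}/\omega_{\ell(i')}\text{ whenever }\ell(i)>\ell(i').\tag{1}$$
This quotient lies in $\mathfrak m^{\ell(i)-\ell(i')}$. Hence the matrices satisfying (1) form a ring, and multiplication in it is continuous for entrywise convergence.

As $\Lambda$ is compact, we may pass to a subsequence along which $Y_r$ converges entrywise to a matrix $Y=(y_{ii'})$ satisfying (1). Put $D=Y^2-cY$ in case (a) and $D=Y^l$ in case (b). The $(i,i')$ block of a norm is divisible by $p^{\,r-\max(\ell(i),\ell(i'))}$, because a subgroup of that order acts trivially on both orbits. Ideals of $\Lambda$ are closed, so in the limit
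$$\text{row }i\text{ of }D\text{ is divisible by }\omega_{\ell(i)}.\tag{2}$$

*Step 2: the trace.* For $f\in\Lambda$ put
$$\Sigma_j(f)=\sum_{\zeta\in\mu_{p^j}}\zeta f(\zeta-1).$$
This is the trace of $\sigma f$ on the group ring $\Lambda/\omega_j$, so it lies in $p^j\mathcal O$. Therefore $y=\sum_i\Sigma_{\ell(i)}(y_{ii})$.

For a $p$-power root of unity $\zeta$, let $G_\zeta$ be the finite principal submatrix of $Y(\zeta-1)$ on the indices with $p^{\ell(i)}<\mathrm{ord}\,\zeta$. For every $a\ge1$,
$$y\equiv\sum_{\ell(i)<a}\bigl(\Sigma_{\ell(i)}-\Sigma_a\bigr)(y_{ii})=-\sum_{\zeta\in\mu_{p^a}}\zeta\,\mathrm{tr}\,G_\zeta\pmod{p^a}.\tag{3}$$
By (1) and (2),
$$Y(\zeta-1)=\begin{pmatrix}G_\zeta&*\\0&Y'\end{pmatrix},\tag{4}$$
where $Y'^2=cY'$ in case (a) and $Y'^l=0$ in case (b).

*Step 3: a determinant.* Let $\mathbb D_a$ be the disc $|T|\le p^{-1/p^a}$ over $\mathbb C_p$. It contains $\zeta-1$ for all $\zeta\in\mu_{p^a}$. Let $\Omega_a$ be the annulus $p^{-a}\le|z|\le p^a$ in case (a), and the disc $|z|\le p^a$ in case (b). Let $B$ be the affinoid algebra of $\mathbb D_a\times\Omega_a$. We use the theorem that every line bundle on a product of closed discs and annuli is trivial [10, Section 3].

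Let $E$ be the Banach module of families $(b_i)_{i\in I}$ in $B$ tending to zero. By (1), the columns of $Y$ tend to zero, so $Y$ acts on $E$ with norm at most 1. By (2), the norms of the rows of $D$ tend to zero, that is, $D$ is compact. Put
$$u=1+(z-1)Y/c,$$
and let $u'=1+(z^{-1}-1)Y/c$ in case (a), and $u'=\sum_{s<l}(1-z)^sY^s$ in case (b). Then $uu'=u'u=1+C$, where $C$ is a $B$-multiple of $D$.

Choose a projection $Q$ onto finitely many coordinates with $\|(1-Q)C\|<1$, and put $u''=u'(1+(1-Q)C)^{-1}$. Then $1-uu''$ has image in $QE$. Hence the map
$$E\oplus QE\to E,\qquad(x,v)\mapsto ux+v,$$
has the continuous section $x\mapsto(u''x,\;x-uu''x)$. Its kernel $E_0$ is therefore a direct summand.

On $E_0$ we have $(x,v)=(-Cx-u'v,\;v)$. So the identity of $E_0$ is a norm limit of maps factoring through finite free modules. A sufficiently close approximation is invertible, and thus $E_0$ is finitely generated projective. Moreover
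$$\mathrm{coker}\,u\cong\mathrm{coker}(E_0\to QE).$$
Since the sequence defining $E_0$ is split, this remains true after restricting to a subdomain or specialising $T$ or $z$. At $z=1$ the map $E_0\to QE$ is an isomorphism, so the two modules have equal rank. Trivialising $\det E_0$, we obtain a determinant $\Psi(z,T)\in B$. It generates the zeroth Fitting ideal of $\mathrm{coker}\,u$, compatibly with these specialisations.

The function $\Psi$ is invertible wherever $u$ is, in particular for $|z-1|\le|c|/p$. Normalise it by $\Psi(1,T)=1$, and put $h(T)=\partial_z\Psi(1,T)$. An invertible analytic function on a disc has constant absolute value, so
$$\|h\|\le p/|c|.\tag{5}$$

*Step 4: winding numbers.* Let $\zeta\in\mu_{p^a}$. In (4) the operator $1+(z-1)Y'/c$ is invertible on $\Omega_a$. Comparing Fitting ideals gives
$$\Psi(z,\zeta-1)=g_\zeta(z)\det\bigl(1+(z-1)G_\zeta/c\bigr),$$
with $g_\zeta$ invertible on $\Omega_a$. Every such unit has the form
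$$g_\zeta=\gamma z^{n_\zeta}\Bigl(1+\sum_{s\ne0}\eta_sz^s\Bigr),\qquad n_\zeta\in\mathbb Z,\quad|\eta_s|<p^{-a|s|}.$$
In case (b) we have $n_\zeta=0$, and only positive $s$ occur. Taking the logarithmic derivative at $z=1$ yields
$$\bigl|h(\zeta-1)-n_\zeta-c^{-1}\mathrm{tr}\,G_\zeta\bigr|<p^{-a}.\tag{6}$$

In case (a), another choice of $\Psi$ differs by a unit of $B$. On $\mathbb D_a\times\{|z|=1\}$ a unit is $\gamma z^m(1+\eta)$ with $\|\eta\|<1$, since after scaling it reduces to a unit of $k[t,z^{\pm1}]$. So a change of $\Psi$ shifts all the $n_\zeta$ by the same integer. Multiplying $\Psi$ by a power of $z$, we arrange $n_1=0$. The integers $n_\zeta$ are then independent of $\Psi$. They are also independent of $a$, because a generator for $a+1$ restricts to a generator for $a$. The entries of $Y$ have coefficients in $K$, so $n_\zeta$ is constant on the orbits of $\mathrm{Gal}(\overline K/K)$.

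*Step 5: conclusion.* We have $T^{p^a}\in p\Lambda+\omega_a\Lambda$, and hence $|\Sigma_a(T^s)|\le p^{-a-\lfloor s/p^a\rfloor}$. The coefficient of $T^s$ in $h$ has absolute value at most $\|h\|\,p^{s/p^a}$. It follows that $|\Sigma_a(h)|\le p^{1-a}\|h\|$. Together with (3), (5) and (6), this gives
$$\Bigl|\,y/c-\sum_{\zeta\in\mu_{p^a}}\zeta\,n_\zeta\Bigr|\le p^{2-a}/|c|.\tag{7}$$
In case (b) the sum vanishes, and letting $a\to\infty$ we get $y=0$.

In case (a), the group $\mathrm{Gal}(K(\mu_{p^\infty})/K)$ is open in $\mathbb Z_p^\times$, so it contains $1+p^b\mathbb Z_p$ for some $b\ge1$. The Galois orbit of a root of unity of order greater than $p^b$ is then stable under multiplication by $\mu_p$, and so sums to zero. Thus the sum in (7) does not depend on $a\ge b$, and
$$y/c=\sum_{\zeta\in\mu_{p^b}}\zeta\,n_\zeta .$$
If $K$ is unramified, the Galois group is all of $\mathbb Z_p^\times$, and this sum is a rational integer. $\square$

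We now specialise to the permutation modules arising from a bialgebra $H$. Let $V$ be a comodule with basis $v_a$ and coaction $v_b\mapsto\sum_av_a\otimes u_{ab}$, and let $X$ be a module with action $\rho$. Define
$$U_{V,X}=\sum_{a,b}e_{ab}\otimes\rho(u_{ab})\in\mathrm{End}(V\otimes X),\qquad\beta^n_X(V)=\mathrm{Br}\bigl(U_{V,X}^{\,n}\bigr),$$
where $n\ge1$ is prime to $p$. The function $\beta^n_X$ is additive on exact sequences, so it extends linearly to $R\otimes\overline{\mathbb Q}$. We call $\beta_X=\beta^1_X$ the *Brauer lift* of $X$.

Only finitely many comodules occur in any argument below. Choose a finite field $\mathbb F_q$ over which their matrices $\rho(u_{ab})$, their composition series and the eigenvalues of the $U_{V,X}$ are defined, and which contains the $n$-th roots of unity. Let $\mathcal W\subset\mathbb C_p$ be its ring of Witt vectors, and put $\tilde X=\mathcal W^{\dim X}$.

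Let $L=np^r$, and let $\tau$ be the left cyclic shift on $\tilde X^{\otimes L}$. Write $\tau=\sigma w$, where $\sigma$ and $w$ are the $p$-part and the prime-to-$p$ part of $\tau$. The group $\langle\sigma\rangle$ permutes the basis words. For $r\ge j$, the number of its orbits of length $p^j$ is independent of $r$. So $\tilde X^{\otimes L}$ is a module $M_r$ of the kind considered above.

Choose arbitrary lifts $A_{ab}\in\mathrm{End}(\tilde X)$ of the matrices $\rho(u_{ab})$, and put
$$Y(V)=\sum_{a_1,\ldots,a_L}A_{a_1a_2}\otimes A_{a_2a_3}\otimes\cdots\otimes A_{a_La_1}.$$
This operator commutes with $\tau$.

**Lemma 2.2.** *Modulo norms, $Y(V)$ is independent of the basis of $V$ and of the lifts, is additive on exact sequences, and satisfies $Y(V)Y(V')=Y(V\otimes V')$. For fixed lifts, as $p^r$ tends to infinity through the powers of $q$,*
$$\mathrm{tr}\bigl(\tau Y(V)\bigr)\longrightarrow\beta^n_X(V).$$

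*Proof.* Replace $A_{ab}$ by $A_{ab}+pA'_{ab}$, and expand $Y(V)$ as a sum indexed by words of length $L$ in the letters $A$ and $A'$. Conjugation by $\sigma$ permutes the terms as $\sigma$ permutes the words. Take a word containing $A'$, with stabiliser of order $p^i$. It contains $A'$ at least $p^i$ times, so its term equals $p^iZ$ with $Z$ integral and fixed by the stabiliser. The sum over its orbit is the norm of $Z$. This proves independence of the lifts.

A change of basis of $V$ lifts to $\mathcal W$, and does not change $Y(V)$. If $V$ has a subcomodule, choose block triangular lifts. A closed sequence of indices contributing to $Y(V)$ then stays in one diagonal block, which proves additivity. The products of lifts for $V$ and $V'$ are lifts for $V\otimes V'$, and with this choice multiplicativity holds exactly.

Finally, $\mathrm{tr}(\tau(B_1\otimes\cdots\otimes B_L))=\mathrm{tr}(B_1\cdots B_L)$. Hence $\mathrm{tr}(\tau Y(V))=\mathrm{tr}\,\tilde U^{L}$, where $\tilde U=\sum e_{ab}\otimes A_{ab}$ lifts $U_{V,X}$. If an eigenvalue of $\tilde U$ reduces to $\lambda\in\mathbb F_q$, then its $q^j$-th powers converge to $[\lambda]$. $\square$

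**Theorem 2.3.** *Let $H$ be any bialgebra over $k$, let $X$ be an $H$-module, and let $n$ be prime to $p$.*

*(i) $\beta^n_X(xx')=\beta^n_X(x'x)$ for all $x,x'\in R\otimes\overline{\mathbb Q}$.*

*(ii) $\beta^n_X$ vanishes on the nilpotent elements of $R\otimes\overline{\mathbb Q}$.*

*(iii) If $e\in R\otimes\overline{\mathbb Q}$ is an idempotent, then $\beta^n_X(e)\in\mathbb Z[\mu_{np^b}]$ for some $b$. If $e\in R\otimes\mathbb Q$, then $\beta^n_X(e)\in\mathbb Z[\mu_n]$.*

*In particular, if $H$ is finite-dimensional, then*
$$\beta^n_X=\sum_\chi t_\chi\,\chi,$$
*where $\chi$ runs over the irreducible characters of $R\otimes\overline{\mathbb Q}$ and every $t_\chi$ is a cyclotomic integer.*

*Proof.* The operator $U_{V\otimes V',X}$ is the product of $U_{V,X}$ and $U_{V',X}$, each acting on its own two tensor factors. Up to the flip, $U_{V'\otimes V,X}$ is their product in the opposite order. The two products have the same eigenvalues, which gives (i).

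Let $x$ be nilpotent in (ii), and let $x=ce$ in (iii). After scaling, $x\in R\otimes\mathcal O$ for some $\mathcal O\supset\mathcal W$ as in Proposition 2.1, and $0\neq c\in\mathcal O$. Fix lifts for the simple comodules involved and extend $Y$ linearly. By Lemma 2.2, $Y(x)^l$ is a norm in the first case, where $x^l=0$. In the second case $Y(x)^2-cY(x)$ is a norm.

For $\xi\in\mu_n$ let $\pi_\xi=\frac1n\sum_{s=1}^n\xi^{-s}w^s$. These are integral idempotents commuting with $\sigma$ and $Y(x)$. So each $Y(x)\pi_\xi$ satisfies the same relation modulo norms as $Y(x)$, and
$$\mathrm{tr}\bigl(\tau Y(x)\bigr)=\sum_{\xi\in\mu_n}\xi\,\mathrm{tr}\bigl(\sigma Y(x)\pi_\xi\bigr).$$
Let $p^r$ run through the powers of $q$, and pass to a subsequence along which every term on the right converges. The left side tends to $\beta^n_X(x)$. Applying Proposition 2.1 to each term gives (ii) and (iii). When $e$ is rational, we may take $\mathcal O=\mathcal W$, which is unramified.

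If $H$ is finite-dimensional, so is $R\otimes\overline{\mathbb Q}$. By (i) and (ii), $\beta^n_X$ is a trace vanishing on the radical, hence a linear combination of irreducible characters. The coefficient of $\chi$ is the value of $\beta^n_X$ at a corresponding primitive idempotent, and (iii) applies. $\square$

**Example 2.4.** Let $H=kG$ for a finite group $G$. Then $R=\mathbb ZG$ and $\beta_X(g)=\mathrm{Br}\,\rho(g)$. The Galois automorphism raising roots of unity to the power $s$ sends $\beta_X(g)$ to $\beta_X(g^s)$, so the $t_\chi$ are rational. By Theorem 2.3 they are integers. This is Green's theorem, proved here without using any subgroups of $G$.

The coefficients can be negative. For $G=S_3$, $p=2$ and $X$ the two-dimensional simple module, $\beta_X=1-\mathrm{sgn}+\chi_2$, where $\chi_2$ is the irreducible character of degree two.

**Example 2.5.** Let $P$ be a crossed product by $H$ with trivial cocycle. Its trivialisation $\Phi:H\to P$ is an algebra map, so Theorem 2.3 applies to the matrices of $\Phi$ on every finite-dimensional $P$-module. Lemma 2.2 uses multiplicativity, and we make no claim for non-trivial cocycles.

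## 3. Lifting of Modules

Let $H$ be a finite-dimensional bialgebra. The character map $V\mapsto\sum_au_{aa}$ is a ring homomorphism $R\to H$. It makes every $H$-module a module over $R\otimes k$. A representation of $R\otimes\overline{\mathbb Q}_p$ also determines a class in $G_0(R\otimes k)$, by reduction of a stable lattice. We denote this decomposition map by $\delta$.

**Proposition 3.1.** *The class in $G_0(R\otimes k)$ of every $H$-module $X$ is the reduction of a virtual representation of $R$ in characteristic zero.*

*Proof.* Let $\bar e\in R\otimes k$ be a primitive idempotent. After enlarging $\mathbb F_q$, it lifts to an idempotent $e\in R\otimes\mathcal W$. We show that
$$\beta_X(e)=\dim\bar eX.\tag{8}$$
Take $n=1$, so that $\tau=\sigma$, and let $L$ be a power of $q$.

Associate to an equivariant endomorphism of $\tilde X^{\otimes L}$ its principal submatrix on the constant words, reduced modulo $p$. This is a ring homomorphism which kills norms, because all other orbits have length divisible by $p$. For $Y(V)$, the entry indexed by basis vectors $x,x'$ of $X$ is $\mathrm{tr}\,J^L$, where $J=(\rho(u_{ab})_{xx'})_{a,b}$. Since $J$ has entries in $\mathbb F_q$, we have $\mathrm{tr}\,J^L=\mathrm{tr}\,J$. Thus the homomorphism sends $Y(e)$ to the action of $\bar e$ on $X$.

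By Lemma 2.2, $Y(e)$ is idempotent modulo norms. Idempotents lift modulo any ideal of a module-finite $\mathcal W$-algebra, so $Y(e)$ differs by a norm from an equivariant idempotent $Y'$. The image of $Y'$ is a summand of a permutation module of a cyclic $p$-group. By the Krull–Schmidt theorem it is again a permutation module. Its number of fixed points equals both $\mathrm{tr}(\sigma Y')$ and the rank of the reduced submatrix, which is $\dim\bar eX$. The trace of $\sigma$ times a norm is divisible by $L$. Hence
$$\mathrm{tr}\bigl(\sigma Y(e)\bigr)\equiv\dim\bar eX\pmod L,$$
and (8) follows as $L\to\infty$.

The simple module belonging to $\bar e$ has multiplicity $\dim\bar eX$ in $X$, and multiplicity $\chi(e)$ in $\delta(\chi)$. By (8) and Theorem 2.3,
$$[X]=\sum_\chi t_\chi\,\delta(\chi)\quad\text{in }G_0(R\otimes k)\otimes\mathbb Z[\mu_{p^b}]$$
for some $b$. Apply any additive map $\mathbb Z[\mu_{p^b}]\to\mathbb Z$ fixing 1 to the coefficients. $\square$

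For $H=kG$ we have $R\otimes k=H$, and Proposition 3.1 is Brauer's theorem that the decomposition map is surjective.

## 4. $\dim H$ as a Divisor

Let $H$ be a Hopf algebra of dimension $N$, with basis $h_i$ and dual basis $h^i$ of $H^*$. For an $H$-module $X$, let $U_X$ be the action of the canonical tensor $\sum_ih^i\otimes h_i$ on $H^*\otimes X$.

**Proposition 4.1.** *For every $H$-module $X$ and every $n$ prime to $p$,*
$$\mathrm{Br}(U_X^{\,n})\in N\,\mathbb Z[\mu_n].$$

*Proof.* Since $H^*$ is a Frobenius algebra, the regular $H^*$-module is isomorphic to the regular comodule $H$. Hence $\mathrm{Br}(U_X^n)=\beta^n_X(H)$. For any comodule $V$, the map
$$h\otimes v\mapsto hv_{(1)}\otimes v_{(0)}\tag{9}$$
identifies the comodule $H\otimes V$ with a direct sum of $\dim V$ copies of $H$. Therefore $[H]/N$ is an idempotent of $R\otimes\mathbb Q$, and Theorem 2.3(iii) applies. $\square$

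For $p\nmid N$ this follows from [4, Theorem 2.1]. There the quotient by $N$ is identified with the Brauer trace of a cyclic shift on the image of an idempotent of $H$. When $p\mid N$ that idempotent does not exist, but Proposition 4.1 still defines integral indicators
$$\nu_n(X)=N^{-1}\mathrm{Br}(U_X^n)\in\mathbb Z[\mu_n].$$
They are additive on exact sequences and satisfy $\nu_n(k)=1$. For $H=kG$ they are the Frobenius–Schur indicators of the Brauer lift, and $\nu_1(kG)$ is the number of $p$-elements of $G$.

Other idempotents give other divisors.

**Proposition 4.2.** *Let $H$ be a finite-dimensional cosemisimple Hopf algebra. Let $\chi$ be an irreducible character of $R\otimes\overline{\mathbb Q}$, and put $f_\chi=\chi(1)^{-1}\sum_V\chi(V)\chi(V^*)$, summed over the simple comodules. Then $\chi(1)f_\chi$ divides $\sum_V\beta^n_X(V)\chi(V^*)$ in the ring of algebraic integers, for every $H$-module $X$.*

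*Proof.* Here $R$ is a fusion ring and $f_\chi$ is the formal codegree of $\chi$. By the orthogonality relations for its characters [8], the sum equals $t_\chi\chi(1)f_\chi$. $\square$

## Appendix. Dual Brauer Lifts

For finite-dimensional $H$, the operator $U_{V,X}$ is the action of $\sum h^i\otimes h_i$. Up to the flip, it is unchanged if we interchange $H$ with $H^*$ and $V$ with $X$. Theorem 2.3 for $H^*$ therefore reads as follows.

**Proposition A.1.** *For a fixed comodule $V$, the function $X\mapsto\mathrm{Br}(U_{V,X}^n)$ is a combination of the irreducible characters of the Grothendieck ring of $H$-modules, with cyclotomic integers as coefficients.*

The two statements can be applied together to an automorphism.

**Proposition A.2.** *Let $\gamma$ be an automorphism of a Hopf algebra $H$ of dimension $N$. Put $f=\mathrm{Br}(\gamma)$ and*
$$b_\gamma(X)=\mathrm{Br}\bigl(U_{H,X}\circ(\gamma\otimes\mathrm{id})\bigr).$$
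*Then $b_\gamma(X)$ is $f$ times an algebraic integer for every $H$-module $X$, and $b_\gamma(H)$ is also $N$ times an algebraic integer.*

*Proof.* The group $\Gamma=\langle\gamma\rangle$ is finite, because $k=\overline{\mathbb F}_p$. The $\Gamma$-equivariant $H$-comodules are the comodules of $H'=(H^*\#k\Gamma)^*$, which as an algebra is $H\otimes k^\Gamma$. Let $R'$ be their Grothendieck ring, and let $v\in R'$ be the class of $H$ with its natural $\Gamma$-action. For $g\in\Gamma$, write $X_g$ for $X$ regarded as an $H'$-module supported at $g$. Then $b_\gamma(X)=\beta_{X_\gamma}(v)$.

The elements $\lambda$ of $\hat\Gamma=\mathrm{Hom}(\Gamma,k^\times)$ are central in $R'$, and
$$\pi=|\hat\Gamma|^{-1}\sum_\lambda[\lambda(\gamma)]^{-1}\lambda$$
is a central idempotent of $R'\otimes\overline{\mathbb Q}$. Since $\beta_{X_\gamma}(\lambda v)=[\lambda(\gamma)]\,\beta_{X_\gamma}(v)$, we have $\beta_{X_\gamma}(\pi v)=b_\gamma(X)$. The map (9) is $\Gamma$-equivariant, so $(\pi v)^2=f\,\pi v$. If $f\neq0$, apply Theorem 2.3(iii) to $\pi v/f$. If $f=0$, part (ii) gives $b_\gamma(X)=0$.

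For the second claim, note that the tensor product of $H_g$ and $H_{g'}$ is supported at $gg'$ and is free of rank $N$ over $H$. Hence the classes $[H_g]/N$ multiply like the elements of $\Gamma$. In particular $[H_\gamma]/N$ is a sum of idempotents multiplied by roots of unity. Proposition A.1 for $H'$ now shows that $b_\gamma(H)/N$ is an algebraic integer. $\square$

**Remark A.3.** Take $\gamma=S^2$. In characteristic zero, the ordinary trace corresponding to $b_\gamma(H)$ equals $\mathrm{tr}\,S^2$. Its divisibility by $N$ is the key step in the theorem of Larson and Radford [7].

In characteristic $p$, Proposition A.2 gives only that $N$ divides $\nu\cdot\mathrm{Br}(S^2)$, where $\nu$ is an algebraic integer with $b_\gamma(H)=\nu\,\mathrm{Br}(S^2)$. This factor need not be a unit. For the algebra of functions on a finite group it is the number of $p$-elements. To settle Kaplansky's fifth conjecture along these lines one would have to remove it, and we have not done so.
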